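\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[An elementary bound for orthogonal involutions]{An elementary bound for anisotropic orthogonal involutions when $\I^3=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field $F$ of characteristic not $2$ with $\I^3F=0$, an anisotropic skew-hermitian form over a quaternion division algebra with canonical involution has rank at most $2\lfloor u(F)/4\rfloor+3$. We prove this by linear algebra, which simplifies and sharpens a theorem of Becher and Bing\"ol. The bound is optimal for every even value $u(F)\geq4$.

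\medskip\noindent
{\sc Classification} (MSC 2020): 11E39, 11E81, 16K20, 16W10
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a field in which $2\neq0$. We write $\I^3F$ for the cube of the ideal of even-dimensional forms in its Witt ring, so that $\I^3F=0$ means that all $3$-fold Pfister forms over $F$ are hyperbolic. This condition does not limit the size of the $u$-invariant $u(F)$, the least upper bound for the dimension of an anisotropic quadratic form over $F$: by work of A.~Merkurjev \cite{Mer91}, it is compatible with every even value $u(F)\geq2$.

For a quaternion division algebra $Q$ over $F$, the counterpart of $u(F)$ is the orthogonal $u$-invariant $u^+(Q)$, which measures the ranks of anisotropic skew-hermitian forms with respect to the canonical involution. The inequality $u^+(Q)\leq\frac54u(F)$ holds over any field $F$; see M.G.~Mahmoudi \cite[Corollary~3.4]{Mah05}. K.J.~Becher and F.K.~Bing\"ol found that the factor $\frac54$ essentially drops to $\frac12$ when $\I^3F=0$. Their main theorem \cite[Theorem~5.4]{BB24} says that, over such a field, an orthogonal involution on a central simple algebra $A$ with $\ind A\leq 2$ is isotropic as soon as
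$$\deg A>4\left\lceil\tfrac{u(F)}4\right\rceil+6.$$
They reduce to involutions of trivial discriminant and represent the two components of the Clifford algebra by quadratic forms, using that the $2$-torsion of the Brauer group is generated by quaternion algebras. They conclude by means of the Elman--Lam classification of quadratic forms, over $F$ and over a quadratic extension, and a result of Bing\"ol and A.~Qu\'eguiner-Mathieu \cite{BQM23}.

We give a short proof that needs no Clifford algebra, no classification theorem and no extension of scalars. It yields the same conclusion under the weaker hypothesis
$$\deg A>4\left\lfloor\tfrac{u(F)}4\right\rfloor+6.$$
The values $h(v,v)$ of a skew-hermitian form $h$ are pure quaternions, and we make their three coordinates vanish one after the other. For the first and for the last coordinate we use that a hermitian form of rank $3$ over a quadratic extension of $F$ is isotropic. The $u$-invariant enters only for the remaining coordinate.

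The ingredients are known. Splitting a form over $Q$ into two components along a quadratic subfield is classical \cite[Chap.~10, \S3]{Sch85}. Mahmoudi \cite[\S3]{Mah05} applied it to $u$-invariants, and his method was developed further in \cite{PS13}, \cite{Wu18} and \cite{BB25}. The fact about hermitian forms of rank $3$ is recorded in \cite[\S3]{BB25}, and our last step is close to \cite[Corollary~4.2]{BB24}. Our middle step is the transfer argument behind the bound $u(L)\leq\frac32u(F)$ for quadratic extensions $L/F$, due to R.~Elman and T.Y.~Lam \cite[Theorem~4.3]{EL73}; compare \cite[Lemma~6.3]{BB24}. What we add is the combination of these steps over two different subfields of $Q$, and a choice of the first subfield that is adapted to the determinant of the form.

Section~\ref{S:forms} fixes the terminology. In Section~\ref{S:diag} we diagonalise forms relative to a quadratic subfield. In Section~\ref{S:bound} we deduce the bound (Theorem~\ref{T:main}) and express it in terms of $u^+(Q)$ (Corollary~\ref{C:u}). It contains the inequality $u^+(Q)\leq5$ for $u(F)\leq6$, which required a separate argument in \cite{BB24}. In Section~\ref{S:opt} we show that the bound is attained for every even value $u(F)\geq4$, extending the case $u(F)=4$ from \cite[Example~7.2]{BB24}. Only this last section relies on deeper results, and it plays no role in the proof of the bound.

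Standard facts on forms and involutions may be found in \cite{Sch85}, \cite{EKM08} and \cite{BOI}.

\section{Skew-hermitian forms and adjoint involutions}\label{S:forms}

Let $Q$ be a quaternion division algebra over $F$, with canonical involution $x\mapsto\bar x$ and reduced norm $\Nrd(x)=\bar xx$. An element $x\in Q$ is \emph{pure} if $\bar x=-x$, and in that case $x^2=-\Nrd(x)$.

A \emph{skew-hermitian form over $Q$} is a bi-additive map $h:V\times V\to Q$, where $V$ is a finite-dimensional right $Q$-vector space, such that
$$h(vx,wy)=\bar x\,h(v,w)\,y\qquad\text{and}\qquad h(w,v)=-\overline{h(v,w)}$$
for $v,w\in V$ and $x,y\in Q$. Its \emph{rank} is $\dim_QV$. It is \emph{isotropic} if $h(v,v)=0$ for some $v\neq0$, and \emph{anisotropic} if not. We denote by $u^+(Q)$ the supremum of the ranks of the anisotropic skew-hermitian forms over $Q$.

For nonzero pure $\alpha_1,\dots,\alpha_n\in Q$, the form $(v,w)\mapsto\sum_r\bar v_r\alpha_rw_r$ on $Q^n$ is written $\la\alpha_1,\dots,\alpha_n\ra$. Every non-degenerate skew-hermitian form $h$, and in particular every anisotropic one, has such a diagonalisation. The \emph{determinant}
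$$\det h=\Nrd(\alpha_1\cdots\alpha_n)F^{\times2}$$
does not depend on the diagonalisation. Indeed, it is given by the reduced norm of the Gram matrix, which a change of basis multiplies by a square.

An involution $\sigma$ on a central simple $F$-algebra $A$ is \emph{isotropic} if $\sigma(f)f=0$ for some nonzero $f\in A$. Suppose that $\sigma$ is orthogonal and $\ind A\leq2$. By \cite[Theorem~4.2]{BOI}, $\sigma$ is the adjoint involution $\ad_h$ of a non-degenerate form $h$, which means that $h(v,f(w))=h(\sigma(f)(v),w)$ for all vectors $v,w$ and all $f\in A$. There are two cases:
\begin{itemize}
\item $A=\End_FV$, and $h$ is a symmetric bilinear form of dimension $\deg A$;
\item $A=\End_QV$ for a quaternion division algebra $Q$, and $h$ is a skew-hermitian form over $Q$ of rank $\frac12\deg A$.
\end{itemize}
The equation $\sigma(f)f=0$ says that $h$ vanishes identically on the image of $f$. Hence $\sigma$ is isotropic if and only if $h$ is.

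\section{Diagonalisation relative to a quadratic subfield}\label{S:diag}

We keep a quaternion division algebra $Q$ over $F$. Given a quadratic extension $L$ of $F$ inside $Q$, choose nonzero pure quaternions $i,j$ with $L=F(i)$ and $ij=-ji$, and put
$$L^\perp=\{x\in Q\mid xi=-ix\}=Lj=Fj\oplus Fij.$$
The elements of $L^\perp$ are pure, and
$$Q=L\oplus L^\perp,\qquad LL^\perp=L^\perp L=L^\perp,\qquad L^\perp L^\perp= L.$$
The condition $\I^3F=0$ enters the proof of the bound only through the following form of a well-known fact.

\begin{lem}\label{L:three}
Suppose that $\I^3F=0$. Let $h:V\times V\to Q$ be a skew-hermitian form and $L$ a quadratic subfield of $Q$. Then every $3$-dimensional $L$-subspace of $V$ contains a vector $v\neq0$ with $h(v,v)\in L^\perp$.
\end{lem}

\begin{proof}
Write $L=F(i)$ with $i$ pure and set $a=i^2$. The projection $\pi:Q\to L$ with kernel $L^\perp$ is $L$-linear on both sides and commutes with the canonical involution. Therefore $g(v,w)=i^{-1}\pi(h(v,w))$ is a hermitian form for the extension $L/F$. In an orthogonal basis of the given subspace, $v\mapsto g(v,v)$ becomes the quadratic form $\la1,-a\ra\otimes\la c_1,c_2,c_3\ra$ over $F$, for some $c_1,c_2,c_3\in F$.

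We need a non-trivial zero of this form. There is one if $c_1c_2c_3=0$. Otherwise it is a $6$-dimensional subform of the $8$-dimensional form
$$c_1\la1,-a\ra\otimes\la1,c_1c_2\ra\otimes\la1,c_1c_3\ra.$$
The latter is hyperbolic because $\I^3F=0$, so its subforms of dimension greater than $4$ are isotropic.
\end{proof}

\begin{prop}\label{P:diag}
Suppose that $\I^3F=0$. Let $h$ be an anisotropic skew-hermitian form over $Q$ of rank $n\geq1$.
\begin{enumerate}[$(a)$]
\item For every quadratic subfield $L$ of $Q$, there is a diagonalisation $h\simeq\la\beta_1,\dots,\beta_n\ra$ with $\beta_1,\dots,\beta_{n-1}\in L^\perp$.
\item If $n$ is even, then for a suitable $L$ one can also achieve $\beta_n\in L^\perp$.
\end{enumerate}
\end{prop}

\begin{proof}
$(a)$ The case $n=1$ is trivial. If $n\geq2$, then the underlying space has dimension $2n>3$ over $L$, so Lemma~\ref{L:three} gives $v\neq0$ with $\beta_1=h(v,v)\in L^\perp$. As $h$ is anisotropic, $\beta_1\neq0$. Hence $h\simeq\la\beta_1\ra\perp h'$, and we apply induction to $h'$.

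$(b)$ Write $\det h=\Nrd(x)F^{\times2}$ with $x\in Q^\times$. Choose a quadratic subfield $L$ containing $x$ and diagonalise $h$ as in $(a)$. Since $n-1$ is odd, $y=\beta_1\cdots\beta_{n-1}$ lies in $L^\perp$, and so does $y^{-1}$. We have $\Nrd(y\beta_n)=c^2\Nrd(x)$ for some $c\in F^\times$. Thus $\gamma=cy^{-1}x\in L^\perp$ has the same reduced norm as $\beta_n$. Both are pure, so $\gamma^2=\beta_n^2$.

If $\beta_n=-\gamma$, we are done. Otherwise $z=\beta_n+\gamma$ is invertible and satisfies $\beta_nz=z\gamma$. Multiplying the last basis vector by $z$ replaces $\beta_n$ by $\bar z\beta_nz=\Nrd(z)\gamma\in L^\perp$.
\end{proof}

\section{The bound on the orthogonal $u$-invariant}\label{S:bound}

It remains to treat diagonal forms whose entries all lie in $L^\perp$.

\begin{prop}\label{P:iso}
Suppose that $\I^3F=0$. Let $Q$ be a quaternion division algebra over $F$, let $L$ be a quadratic subfield of $Q$, and let $\beta_1,\dots,\beta_m\in L^\perp$ be nonzero. If $2m>u(F)+4$, then $h=\la\beta_1,\dots,\beta_m\ra$ is isotropic.
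\end{prop}

\begin{proof}
Take $i,j$ as in Section~\ref{S:diag} and set $W=L^m$, so that $Q^m=W\oplus Wj$. For $v,w\in W$, the element $h(v,w)=\sum_r\bar v_r\beta_rw_r$ lies in $L^\perp$. In particular it is pure, whence $h(w,v)=h(v,w)$. We may therefore write
$$h(v,w)=b_1(v,w)\,j+b_2(v,w)\,ij\qquad\text{for }v,w\in W,$$
with symmetric $F$-bilinear forms $b_1,b_2:W\times W\to F$.

The anisotropic part in the Witt decomposition of $b_2$ has dimension at most $u(F)$. Hence $b_2$ has a totally isotropic subspace of dimension at least $\frac12(2m-u(F))>2$. Fix a $3$-dimensional $F$-subspace $U\subseteq W$ on which $b_2$ vanishes. Then $h(U,U)\subseteq Fj$.

Now let $K=F(j)$. As $W\cap Wj=0$, the space $U\oplus Uj$ is a $3$-dimensional $K$-subspace of $Q^m$, and all values of $h$ on it lie in $K$. By Lemma~\ref{L:three}, applied to the subfield $K$, it contains a vector $v\neq0$ with $h(v,v)\in K^\perp$. Since $K\cap K^\perp=0$, we obtain $h(v,v)=0$.
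\end{proof}

\begin{thm}\label{T:main}
Suppose that $\I^3F=0$. Let $A$ be a central simple $F$-algebra with $\ind A\leq2$ and $\deg A>4\lfloor\frac{u(F)}4\rfloor+6$. Then all orthogonal involutions on $A$ are isotropic.
\end{thm}

\begin{proof}
Suppose that $A$ has an anisotropic orthogonal involution, and write it as $\ad_h$ for an anisotropic form $h$, as in Section~\ref{S:forms}. Since $\deg A>u(F)$, the algebra $A$ is not split. So $h$ is a skew-hermitian form over a quaternion division algebra $Q$, and its rank $\frac12\deg A$ is at least the even number $n=2\lfloor\frac{u(F)}4\rfloor+4$.

Take a subform of $h$ of rank $n$. By Proposition~\ref{P:diag}$(b)$, it has a diagonalisation with all entries in $L^\perp$, for some quadratic subfield $L$ of $Q$. As $2n>u(F)+4$, it is isotropic by Proposition~\ref{P:iso}. This is a contradiction.
\end{proof}

\begin{cor}\label{C:u}
Let $Q$ be a quaternion division algebra over $F$. If $\I^3F=0$, then
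$$u^+(Q)\leq2\left\lfloor\tfrac{u(F)}4\right\rfloor+3.$$
In particular, $u(F)\leq6$ implies $u^+(Q)\leq5$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:main} to the adjoint involution of an anisotropic form. If $u(F)\leq6$, then every $3$-fold Pfister form over $F$ is isotropic and hence hyperbolic, so $\I^3F=0$.
\end{proof}

\begin{rem}
Theorem~\ref{T:main} and Corollary~\ref{C:u} contain \cite[Theorem~5.4 and Corollary~5.8]{BB24}. They lower the general bound on the degree by $4$ when $u(F)\equiv2\bmod4$. To recover only \cite[Theorem~5.4]{BB24}, one does not even need the determinant: Propositions~\ref{P:diag}$(a)$ and~\ref{P:iso} show that an anisotropic form of rank $n$ satisfies $2(n-1)\leq u(F)+4$, which gives $\deg A\leq u(F)+6$.

There are further results in \cite[\S5]{BB24} under additional hypotheses, on the discriminant or on the $u$-invariants of quadratic extensions. We do not reprove those here.
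\end{rem}

\section{Anisotropic orthogonal involutions of maximal degree}\label{S:opt}

We now show that the bound cannot be lowered. If $\I^3F=0$, $u(F)<\infty$ and $F$ admits a quaternion division algebra, then $u(F)$ is at least $4$ and even \cite[Proposition~36.3]{EKM08}, so these are the values to consider. As in \cite[\S7]{BB24}, the examples come from division algebras of exponent $4$. The fields are built by Merkurjev's method \cite{Mer91}, in the way it is applied to such algebras in \cite[\S4]{BB23}.

Let $h$ be a non-degenerate skew-hermitian form of rank $n\geq1$ over a quaternion division algebra $Q$. The \emph{discriminant} of $h$, or of $\ad_h$, is $(-1)^n\det h$. When it is trivial, the Clifford algebra of $\ad_h$ is a product $C^+\times C^-$ of central simple $F$-algebras of degree $2^{n-1}$ with $[C^+]-[C^-]=[Q]$ in the Brauer group $\Br(F)$; see \cite[Theorems~8.10 and~9.12]{BOI}. Let $e_2(h)$ be their common class in $\Br(F)/\{0,[Q]\}$. We use three standard properties.
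\begin{enumerate}[$(1)$]
\item The invariant $e_2$ is additive on forms of trivial discriminant. Hyperbolic forms have trivial discriminant and trivial $e_2$.
\item If $g$ has discriminant $aF^{\times2}$ and $b\in F^\times$, then $e_2(g\perp-bg)$ is the class of the quaternion algebra $(a,b)_F$.
\item If $B$ is a central simple $F$-algebra of degree $4$ with $2[B]=[Q]$, then the class of $B$ is $e_2(h_0)$ for some form $h_0$ of rank $3$ and trivial discriminant.
\end{enumerate}
Property $(3)$ is contained in \cite[\S15.D]{BOI}. For $(1)$ and $(2)$, one extends scalars to the function field $E$ of the conic of $Q$. The kernel of $\Br(F)\to\Br(E)$ is $\{0,[Q]\}$ by \cite[Theorem~5.4.1]{GS06}. Over $E$, Morita equivalence turns both statements into the usual rules for the Clifford invariant of quadratic forms; see \cite[Propositions~7.3 and~8.8]{BOI}.

\begin{prop}\label{P:lower}
Suppose that $\I^3F=0$, and let $m\geq2$. Consider a central $F$-division algebra
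$$D=B\otimes_F(a_1,b_1)_F\otimes_F\dots\otimes_F(a_{m-1},b_{m-1})_F,$$
where $\deg B=4$ and $2[B]=[Q]$ for a quaternion division algebra $Q$. Then $u(F)\geq2m$ and $u^+(Q)\geq2\lfloor\frac m2\rfloor+3$.
\end{prop}

\begin{proof}
The orthogonal sum of the norm forms of the algebras $(a_r,b_r)_F$ has trivial discriminant and a Clifford invariant of index $2^{m-1}>1$. If its anisotropic part has dimension $2s$, then this index is at most $2^{s-1}$. Hence $u(F)\geq2s\geq2m$.

As $\I^3F=0$, the norm form of $Q$ is universal. For $1\leq r<m$, write $a_r=\Nrd(x_r)$ with $x_r$ in a quadratic subfield $L_r$ of $Q$, and pick a nonzero $j_r\in L_r^\perp$. Then $g_r=\la j_r,j_rx_r\ra$ is a skew-hermitian form of discriminant $a_rF^{\times2}$. With $h_0$ as in $(3)$, let $h$ be the anisotropic part of
$$h_0\perp(g_1\perp-b_1g_1)\perp\dots\perp(g_{m-1}\perp-b_{m-1}g_{m-1}).$$
Its rank $n$ is odd and its discriminant is trivial. By $(1)$ and $(2)$, $e_2(h)$ is the class of $D$. Since $[D]+[Q]=-[D]$, the components of the Clifford algebra of $\ad_h$ have Brauer classes $\pm[D]$. Therefore $2^{n-1}\geq\deg D=2^{m+1}$. So $n$ is odd and $n\geq m+2$, whence $n\geq2\lfloor\frac m2\rfloor+3$.
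\end{proof}

\begin{thm}\label{T:opt}
For every integer $m\geq2$, there exist a field $F$ of characteristic $0$ with $\I^3F=0$ and $u(F)=2m$ and a quaternion division algebra over $F$ whose orthogonal $u$-invariant is $2\lfloor\frac{u(F)}4\rfloor+3$.
\end{thm}

\begin{proof}
Let $F_0=\mathbb C(a_0,b_0,\dots,a_{m-1},b_{m-1})$ be a rational function field in $2m$ variables. Let $B$ be the symbol algebra of degree $4$ over $F_0$ with generators $x,y$ and relations $x^4=a_0$, $y^4=b_0$, $yx=\sqrt{-1}\,xy$. Set
$$Q=(a_0,b_0)_{F_0}\qquad\text{and}\qquad D=B\otimes(a_1,b_1)_{F_0}\otimes\dots\otimes(a_{m-1},b_{m-1})_{F_0}.$$
Then $2[D]=2[B]=[Q]$. Both $D$ and $Q$ are central localisations of iterated skew polynomial rings over $\mathbb C$. They therefore have no zero divisors and are division algebras. Call an extension $E/F_0$ \emph{admissible} if $D_E$ and $Q_E$ are division algebras.

Let $E$ be admissible, and let $\varphi$ be a non-degenerate quadratic form over $E$ which is a $3$-fold Pfister form or has dimension $2m+1$. We claim that its function field $E(\varphi)$ is admissible. Merkurjev's index reduction theorem \cite[30.5]{EKM08} says that a central $E$-division algebra $\Delta$ remains a division algebra over $E(\varphi)$ unless there is an $E$-algebra homomorphism from the even Clifford algebra $C_0(\varphi)$ to $\Delta$.

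If $\varphi$ is a $3$-fold Pfister form, then $C_0(\varphi)\simeq\mathbb M_8(E)\times\mathbb M_8(E)$, which maps to no division algebra. If $\dim\varphi=2m+1$, then $C_0(\varphi)$ is central simple of degree $2^m\geq4$ and of exponent at most $2$. It is too large to embed in $Q_E$. If it embedded in $D_E$, then its centraliser would have degree $2$, and we would get $[Q_E]=2[D_E]=0$, which is false. This proves the claim.

The union of a chain of admissible extensions is admissible. By transfinite iteration, every admissible $E$ thus has an admissible extension $E'$ over which all the above forms $\varphi$ defined over $E$ are isotropic. Put $F_{r+1}=F_r'$ for $r\geq0$ and $F=\bigcup_rF_r$. Then $F$ is admissible, $\I^3F=0$ and $u(F)\leq2m$. Proposition~\ref{P:lower} and Corollary~\ref{C:u} now give $u(F)=2m$ and $u^+(Q_F)=2\lfloor\frac m2\rfloor+3$.
\end{proof}

Passing to adjoint involutions, we obtain over each of these fields an anisotropic orthogonal involution on an algebra of index $2$ and of degree exactly $4\lfloor\frac{u(F)}4\rfloor+6$.

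\begin{thebibliography}{99}

\bibitem{BB23} K.J.~Becher, F.K.~Bing\"ol, \emph{A bound on the index of exponent-$4$ algebras in terms of the $u$-invariant}, arXiv:2301.03378.

\bibitem{BB24} K.J.~Becher, F.K.~Bing\"ol, \emph{Orthogonal involutions over fields with $\I^3=0$}, arXiv:2406.10609, version dated 1 May 2025.

\bibitem{BB25} K.J.~Becher, F.K.~Bing\"ol, \emph{Hermitian $u$-invariants under quadratic field extensions}, New York J. Math. 31 (2025), 1098--1117.

\bibitem{BQM23} F.K.~Bing\"ol, A.~Qu\'eguiner-Mathieu, \emph{Triality over fields with $\I^3=0$}, arXiv:2312.10442.

\bibitem{EKM08} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

\bibitem{EL73} R.~Elman, T.Y.~Lam, \emph{Quadratic forms and the $u$-invariant.~I}, Math. Z. 131 (1973), 283--304.

\bibitem{GS06} P.~Gille, T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Stud. Adv. Math. 101, 2006.

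\bibitem{BOI} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem{Mah05} M.G.~Mahmoudi, \emph{Hermitian forms and the $u$-invariant}, Manuscripta Math. 116 (2005), 493--516.

\bibitem{Mer91} A.S.~Merkurjev, \emph{Simple algebras and quadratic forms}, Izv. Akad. Nauk SSSR Ser. Mat. 55 (1991), 218--224.

\bibitem{PS13} S.S.~Parihar, V.~Suresh, \emph{On the $u$-invariant of hermitian forms}, Proc. Indian Acad. Sci. Math. Sci. 123 (2013), 303--313.

\bibitem{Sch85} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss. 270, Springer, 1985.

\bibitem{Wu18} Z.~Wu, \emph{Hermitian $u$-invariants over function fields of $p$-adic curves}, Proc. Amer. Math. Soc. 146 (2018), 909--920.

\end{thebibliography}

\end{document}
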